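\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\stake}{\mathrm{Stake}}
\newcommand{\game}{\mathrm{Game}}
\newcommand{\pay}{\mathsf{Pay}}
\newcommand{\dout}{d_{\mathrm{out}}}

\title{A short solution of leisurely\\ stake-governed tug-of-war on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stake-governed tug-of-war, two players spend fixed budgets on lotteries for
the right to move a counter. Fu, Hammond and Pete solved this game on a tree
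with one rewarded leaf, when each move is carried out only with a small
probability~$\e$. The value is a biased infinity harmonic function, and in every
Nash equilibrium the players stake the same explicit proportion of their budgets.

We give a short, self-contained proof of their theorem. The harmonic function is
written as a product with one factor for each vertex on the way to the root. A
single turn is settled by an identity and the mean value theorem, and a
martingale then settles the whole game. The proof also enlarges the known range
of~$\e$ to $\e<1/(20n)$, where $n$ is the number of non-leaf vertices. An example
shows that the order $1/n$ is best possible.
\end{abstract}

\section{Introduction}

Harris and Vickers~\cite{HV} proposed tug-of-war in 1987 as a model of a race in
which two firms buy their chances of advancing. Some twenty years later, Peres,
Schramm, Sheffield and Wilson~\cite{PSSW} showed that a game of the same name,
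whose turns are awarded by a fair coin, has an infinity harmonic value. Fu,
Hammond and Pete~\cite{FHP} brought the two subjects together. Their players pay
for their chances out of fixed budgets, and their main theorem says that, on a
class of trees, optimal spending keeps the ratio of the budgets constant. The
counter then moves as if the turns were awarded by a coin of fixed bias.

This article gives a simpler proof of that theorem. We first set out the game and
the results. Section~\ref{s.picture} compares the two proofs, and ours occupies
Sections~\ref{s.h}, \ref{s.turn} and~\ref{s.mainproof}.

\subsection{The rules of the game}

A \emph{root-reward tree} is a finite tree with vertex set $V$ and a
distinguished leaf~$r$, the root. We write $B$ for the set of leaves, set
$O=V\setminus B$ and $n=|O|$, and assume that $n\geq1$. A \emph{move probability}
$\e\in(0,1)$ is fixed.

The players are Maxine and Mina. The \emph{state} $(\lambda,v)$ consists of the
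\emph{fortune}~$\lambda$, which is the ratio of Maxine's budget to Mina's, and the
position $v$ of a counter. Before each turn, money is rescaled so that Maxine has
$\lambda$ and Mina has one. (If Mina alone is bankrupt, then $\lambda=\infty$ and
we give Maxine one unit.) A turn from $(\lambda,v)$, with $v\in O$, has three
steps.
\begin{enumerate}
\item Simultaneously, Maxine stakes $a\in[0,\lambda]$ and Mina stakes
$b\in[0,1]$. Both stakes are lost, so the fortune becomes
$\omega=(\lambda-a)/(1-b)$.
\item Knowing $\omega$, each player nominates a neighbour of $v$.
\item The counter goes to Maxine's nominee with probability $\e a/(a+b)$, goes to
Mina's with probability $\e b/(a+b)$, and otherwise stays at $v$.
\end{enumerate}
The two cases of $0/0$ are resolved as in~\cite{FHP}: if nothing is staked, the
odds are $\lambda:1$, and if everything is staked, $\omega=\lambda$. These
conventions play no part in the proof.

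In $\game(\e,\lambda,v)$, play starts from $(\lambda_0,X_0)=(\lambda,v)$, and
$(\lambda_i,X_i)$ is the state after $i$ turns. Play stops at
$F=\inf\{i:X_i\in B\}$. Mina then pays Maxine $\pay=1$ if $X_F=r$, and $\pay=0$
if $X_F$ is another leaf. As in~\cite{FHP}, $\pay=1$ when $F=\infty$.

\subsection{Principal definitions}

A \emph{strategy} specifies, as measurable functions of the current state and the
turn index, the law of a player's stake and her nomination. It is \emph{pure}
where the stake is non-random. Let $M(S_-,S_+)$ be the mean of $\pay$ when Mina
uses $S_-$ and Maxine uses $S_+$. The game has a \emph{value} if
$\sup_{S_+}\inf_{S_-}M=\inf_{S_-}\sup_{S_+}M$. The pair $(S_-,S_+)$ is a
\emph{Nash equilibrium} of $\game(\e,\lambda,v)$ if
\[
 M(S_-,S'_+)\,\leq\, M(S_-,S_+)\,\leq\, M(S'_-,S_+)
 \qquad\text{for all strategies }S'_-,S'_+\,.
\]
We call the equilibrium \emph{universal} if this holds from every initial state
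in $[0,\infty)\times O$. This is the notion of equilibrium used in~\cite{FHP}.

For $\lambda\in(0,\infty)$, the \emph{$\lambda$-biased infinity harmonic function}
$h(\lambda,\cdot)$ is the solution of
\begin{equation}\label{e.h}
 h(\lambda,v)=\tfrac{\lambda}{1+\lambda}\max_{u\sim v}h(\lambda,u)
 +\tfrac{1}{1+\lambda}\min_{u\sim v}h(\lambda,u)\quad(v\in O),
 \qquad h(\lambda,\cdot)=\mathbf 1_r\ \text{ on }B\,.
\end{equation}
This system has exactly one solution~\cite[Section~1.5]{PS}. A prime will denote
differentiation in~$\lambda$. We will see in Section~\ref{s.h} that
$h'(\lambda,v)$ exists and is positive for $v\in O$, so we may set
\[
 \stake(\e,\lambda,v)\,=\,\e\cdot
 \frac{\max_{u\sim v}h(\lambda,u)-\min_{u\sim v}h(\lambda,u)}
 {(1+\lambda)^2\,h'(\lambda,v)}\,.
\]

For $v\neq r$, let $v_+$ be the parent of $v$, and let $\dout(v)$ be the length of
a shortest path that leads from $v$, away from the root, to a leaf. Thus
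$\dout=0$ on $B\setminus\{r\}$ and $1\leq\dout\leq n$ on $O$. For $v\in O$, let
$\mc V_-(v)$ be the set of children of $v$ that minimize $\dout$. The minimum is
$\dout(v)-1$. We write $v_-$ for an arbitrary element of $\mc V_-(v)$.

\begin{definition}
Consider a turn from $(\lambda,v)\in(0,\infty)\times O$, and put
$s=\stake(\e,\lambda,v)$. Maxine \emph{conforms} if she stakes $\lambda s$ and
nominates $v_+$. Mina \emph{conforms} if she stakes $s$ and nominates an element
of $\mc V_-(v)$. A strategy \emph{conforms against} another if, when the two are
played, its user almost surely conforms at every turn. A pair is
\emph{conforming} if each of its members conforms against the other.

A strategy is \emph{strongly conforming} if it always nominates as above, stakes
as above at every fortune in $(0,\infty)$, and stakes half of its budget against
a bankrupt opponent.
\end{definition}

\subsection{Main results}

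\begin{theorem}\label{t.main}
On any root-reward tree, the following hold for $0<\e<1/(20n)$,
$\lambda\in(0,\infty)$ and $v\in O$.
\begin{enumerate}
\item $\game(\e,\lambda,v)$ has value $h(\lambda,v)$.
\item Every pair of strongly conforming strategies is a universal Nash
equilibrium.
\item Every Nash equilibrium of $\game(\e,\lambda,v)$ is conforming. In
particular, no stake that is played is randomized, and the fortune stays equal
to $\lambda$.
\item In a universal Nash equilibrium, both strategies are pure, and conform, at
every state in $(0,\infty)\times O$ and every turn index.
\end{enumerate}
\end{theorem}

This contains Theorems~1.8 and~1.13 of~\cite{FHP}, which assume that
$\e<|V|^{-2|B|-1}/4$. Indeed, $|V|\geq3$ and $|B|\geq2$, so
$4|V|^{2|B|+1}\geq324|V|>20n$. The next result, which the proof of the theorem
does not use, shows that our range of $\e$ has the right order.

\begin{proposition}\label{p.sharp}
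For each even $n\geq2$, there is a root-reward tree with $|O|=n$, and a vertex
$v\in O$, such that the following holds. If $2/(n+2)<\e<1$ and $\lambda$ is large
enough, then no conforming pair is a Nash equilibrium of $\game(\e,\lambda,v)$.
\end{proposition}

\section{Earlier work and the big picture}\label{s.picture}

\subsection{Earlier work}

Tug-of-war with a constant bias was studied by Peres, Pete and
Somersille~\cite{PPS}. Peres and \v{S}uni\'c~\cite{PS} gave an algorithm that
computes its value on a finite graph. Klumpp~\cite{Klumpp} treated the game with
fixed budgets on an integer interval, without cancelled moves, and proved a
one-step deviation principle for it.

The only earlier solution of the leisurely game that we know of is that
of~\cite{FHP}. It has three parts. First, $h$ is computed from the
Peres--\v{S}uni\'c algorithm, through a decomposition of the tree into mainlines
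and sidings. Second, the conforming stakes are shown to be a global saddle point
for one turn. This uses an identity for $h'$ obtained by coupling, a sign analysis
of partial derivatives, and bounds on the coefficients of the stake as a ratio of
polynomials. Third, games of finite horizon are solved by backward induction, and
the horizon is removed by modifying strategies at high fortunes and tracking the
cost of each kind of deviation.

\subsection{Structure of the proof}

In Section~\ref{s.h}, we write down $h$ with one factor per vertex and
check~\eqref{e.h} directly. No decomposition of the tree is needed. The reciprocal
of the stake is then a sum with one term per vertex, and we estimate it term by
term.

In Section~\ref{s.turn}, an exact identity shows that the effect of a deviant
stake on the counter and its effect on the fortune share the factor
$\lambda-\omega$. One use of the mean value theorem compares the two effects.

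In Section~\ref{s.main}, we observe that a conforming player makes
$h(\lambda_i,X_i)$ a super- or submartingale in the infinite game itself. Any
deviation by her opponent changes its mean strictly, and the change cannot be
undone later. This gives the value and the form of the equilibria together, with
no games of finite horizon.

Several ideas are borrowed. Our product telescopes to that
of~\cite[Proposition~4.8]{FHP}. The saddle property for one turn
is~\cite[Proposition~5.10]{FHP}, and from its proof we keep the variable
$\omega$, the use of the monotonicity of $h(\cdot,v_+)$ together with a slope
bound on the stake, and the exchange of the players' roles. Ending the game by a
run of wins for Mina is the idea of~\cite[Lemma~6.4]{FHP}. Verification by
martingales is standard in tug-of-war~\cite{PSSW}, and it is used for a
conditional statement about pure strategies in~\cite[Proposition~3.1]{FHP}. No
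result of~\cite{FHP} is assumed below.

\section{The biased infinity harmonic function on a root-reward tree}\label{s.h}

\subsection{A product over vertices}

Set $P_k=1+\lambda+\dots+\lambda^k$ for $k\geq0$. Let $(r,v]$ be the set of
vertices other than $r$ on the path from $r$ to $v$.

\begin{lemma}\label{l.product}
For $\lambda\in(0,\infty)$ and $v\in V$,
\begin{equation}\label{e.product}
 h(\lambda,v)\,=\prod_{w\in(r,v]}\Big(1-\frac1{P_{\dout(w)}}\Big)\,.
\end{equation}
Among the neighbours of $v\in O$, this function is largest only at $v_+$ and
smallest precisely on $\mc V_-(v)$. With $d=\dout(v)$,
\begin{equation}\label{e.gaps}
 h(\lambda,v_+)-h(\lambda,v)=\frac{h(\lambda,v)}{\lambda P_{d-1}}\,,\qquad
 h(\lambda,v)-h(\lambda,v_-)=\frac{h(\lambda,v)}{P_{d-1}}\,.
\end{equation}
\end{lemma}

{\bf Proof.} Let $h$ denote the product. It equals one at $r$, and it vanishes at
the other leaves because $P_0=1$. The factor $1-1/P_k$ is less than one and
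strictly increasing in $k$. So $h>0$ on $O$, and the extremal neighbours are as
stated. The products at $v$ and at a neighbour differ by one factor, which
gives~\eqref{e.gaps}, since $P_d-1=\lambda P_{d-1}$. The second difference
in~\eqref{e.gaps} is $\lambda$ times the first, and this is~\eqref{e.h}. \qed

By~\eqref{e.product}, each $h(\cdot,v)$ is smooth and non-decreasing, and it
extends continuously to $[0,\infty]$. We have $h(0,v)=0$ for $v\neq r$, and
$h(\infty,v)=1$ for $v\in O\cup\{r\}$.

\subsection{The stake function and its slope}

Fix $v\in O$, and write $d=\dout(v)$. The logarithmic derivative of $1-1/P_k$ is
$P_k'/(\lambda P_{k-1}P_k)$. Lemma~\ref{l.product} therefore gives
\begin{equation}\label{e.f}
 f(\lambda)\,:=\,\frac{h'(\lambda,v)}{h(\lambda,v_+)-h(\lambda,v)}
 \,=\sum_{w\in(r,v]}f_{\dout(w)}\,,\qquad\text{where}\quad
 f_k=\frac{P_{d-1}\,P_k'}{P_{k-1}\,P_k}\,.
\end{equation}
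The sum has at most $n$ terms, each with $1\leq k\leq n$. Each term is positive
and continuous on $[0,\infty)$. By~\eqref{e.gaps},
\begin{equation}\label{e.stake}
 \stake(\e,\lambda,v)=\frac{\e}{(1+\lambda)f(\lambda)}\,.
\end{equation}

\begin{lemma}\label{l.slope}
Set $L=18n$. On $(0,\infty)$, we have
\[
 (1)\ \ f\geq\frac1{1+\lambda}\,;\qquad
 (2)\ \ f'\leq Lf^2\,;\qquad
 (3)\ \ (\lambda f)'\geq-Lf^2\,.
\]
In particular, $0<\stake(\e,\lambda,v)\leq\e$.
\end{lemma}

{\bf Proof.} The quantity $m_k=\lambda P_k'/P_k$ is the mean of the law on
$\{0,\dots,k\}$ with weights proportional to $\lambda^i$. It is at most $k$, it
equals $k/2$ at $\lambda=1$, and it increases with $k$. It is also non-decreasing
in $\lambda$, because $\lambda m_k'$ is the variance of this law.

{\bf (1).} The term $w=v$ gives
$f\geq f_d=m_d/\lambda\geq m_1/\lambda=1/(1+\lambda)$.

{\bf (2).} A comparison of coefficients shows that $(1+\lambda)P_k''\leq2kP_k'$.
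The denominator of $f_k$ is increasing, so
\[
 \frac{f_k'}{f_k}\,\leq\,\frac{m_{d-1}}{\lambda}+\frac{P_k''}{P_k'}
 \,\leq\, f+\frac{2n}{1+\lambda}\,\leq\,3nf\,.
\]
Multiplying by $f_k$ and summing over $w$ gives $f'\leq3nf^2$.

{\bf (3).} Since $\lambda f_k=m_kP_{d-1}/P_{k-1}$ and $m_k'\geq0$, we have
$(\lambda f_k)'\geq(m_{d-1}-m_{k-1})f_k$. This is non-negative if $k\leq d$, and it
is always at least $-kf_k$. It suffices, then, to bound by $Lf^2$ the sum of
$kf_k$ over the terms with $k=d+j$, $j\geq1$.

If $\lambda\leq2$, then $k\leq n\leq3nf$ by~(1), and this sum is at most $3nf^2$.
If $\lambda\geq2$, we use $P_{k-1}\geq\lambda^jP_{d-1}$, then $k\leq(j+1)d$, and
then $f\geq m_d/\lambda\geq d/(2\lambda)$, to bound each term:
\[
 kf_k\,\leq\, k^2\lambda^{-j-1}\,\leq\,(j+1)^2\,2^{1-j}\,(d/\lambda)^2
 \,\leq\,\tfrac92\cdot4f^2\,=\,18f^2\,.
\]
There are at most $n$ terms. \qed

\section{The global saddle for a single turn}\label{s.turn}

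Suppose that, in a turn from $(\lambda,v)$, Maxine and Mina stake $a$ and $b$ and
nominate $y$ and $z$. With $\omega=(\lambda-a)/(1-b)$, the mean of $h$ at the next
state is
\[
 W\,=\,(1-\e)\,h(\omega,v)+\e\,\frac{a\,h(\omega,y)+b\,h(\omega,z)}{a+b}\,.
\]

\begin{proposition}\label{p.turn}
Let $\e<1/(20n)$ and $(\lambda,v)\in(0,\infty)\times O$.
\begin{enumerate}
\item If Mina conforms, then $W\leq h(\lambda,v)$, strictly unless Maxine conforms.
\item If Maxine conforms, then $W\geq h(\lambda,v)$, strictly unless Mina conforms.
\end{enumerate}
\end{proposition}

Both parts follow from one lemma. In it, a player with budget $x$ faces a
conforming opponent with budget one. The functions $g$, $g_+$ and $g_-$ are her
prospects if the counter stays, if she moves it, and if her opponent moves it.

\begin{lemma}\label{l.key}
Let $L\geq0$ and $0<\e<1/(L+2)$. Let $g,g_+,g_-$ be continuous on $[0,\infty)$,
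with $g_+$ non-decreasing, and put $G=g_+-g$. Suppose that
$g(t)-g_-(t)=t\,G(t)$ for $t\geq0$. Suppose also that, for $t>0$, the functions
$g$ and $c=G/g'$ are differentiable, with
\[
 g'(t)>0\,,\qquad 0<c(t)\leq1+t\,,\qquad c'(t)\geq-L\,.
\]
For $x>0$ and $a\in[0,x]$, set $s=\e c(x)/(1+x)$ and $\omega=(x-a)/(1-s)$. Then
\begin{equation}\label{e.key}
 (1-\e)\,g(\omega)+\e\,\frac{a\,g_+(\omega)+s\,g_-(\omega)}{a+s}\,\leq\, g(x)\,,
\end{equation}
with equality only if $a=xs$.
\end{lemma}

{\bf Proof.} Note that $0<s\leq\e$, and put $\delta=x-\omega$. The definition of
$\omega$ gives
\[
 a-s\omega=\delta\,,\qquad a=xs+(1-s)\delta\,,\qquad a+s=\e c(x)+(1-s)\delta\,.
\]
By the first of these, the left side of~\eqref{e.key} equals
$g(\omega)+\e\delta\,G(\omega)/(a+s)$. If $a=xs$, then $\delta=0$ and equality
holds. Otherwise $\delta\neq0$, and the mean value theorem gives
$g(x)-g(\omega)=\delta g'(\xi)$ for some $\xi$ strictly between $\omega$ and $x$.
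The left side of~\eqref{e.key} minus the right side is then
\begin{equation}\label{e.difference}
 \delta\cdot\Big(\frac{\e\,G(\omega)}{a+s}-g'(\xi)\Big)\,.
\end{equation}
Suppose that $\delta>0$, so that $\omega<\xi<x$. Then
\begin{align*}
 G(\omega)
 &\,\leq\, G(\xi)+g(x)-g(\omega)
 &&\text{since $g_+(\omega)\leq g_+(\xi)$ and $g(\xi)\leq g(x)$}\\
 &\,=\, g'(\xi)\big(c(\xi)+\delta\big)\\
 &\,\leq\, g'(\xi)\big(c(x)+(L+1)\delta\big)
 &&\text{since $c'\geq-L$}\\
 &\,<\, g'(\xi)\,(a+s)/\e
 &&\text{since $(L+1)\e<1-\e\leq1-s$.}
\end{align*}
If $\delta<0$, then $x<\xi<\omega$, and each of the three inequalities is
reversed. In both cases, \eqref{e.difference} is negative. \qed

{\bf Proof of Proposition~\ref{p.turn}.} With $L=18n$, we have $\e<1/(L+2)$. By
Lemma~\ref{l.product}, a non-conforming nomination never helps the player who
makes it, and it strictly harms her if both stakes conform. So we may take
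$y=v_+$ and $z=v_-$, and consider only the stakes.

{\bf (1).} Apply Lemma~\ref{l.key} with $x=\lambda$, $g=h(\cdot,v)$ and
$g_\pm=h(\cdot,v_\pm)$. Here $c=1/f$ and $c'=-f'/f^2$, so the hypotheses follow
from~\eqref{e.gaps} and Lemma~\ref{l.slope}(1,2). By~\eqref{e.stake}, $s$ is
Mina's conforming stake, and the left side of~\eqref{e.key} is $W$.

{\bf (2).} Rescale money so that Maxine has one and Mina has $x=1/\lambda$. Take
\[
 g(t)=1-h(1/t,v)\,,\qquad g_\pm(t)=1-h(1/t,v_\mp)\,.
\]
These functions are continuous and non-decreasing on $[0,\infty)$,
and~\eqref{e.gaps} gives $g-g_-=tG$. Writing $\mu=1/t$, we have
$G(t)=\mu\big(h(\mu,v_+)-h(\mu,v)\big)$ and $g'(t)=\mu^2h'(\mu,v)$. Hence, by
Lemma~\ref{l.slope}(1,3),
\[
 c(t)=\frac1{\mu f(\mu)}\leq1+t\,,\qquad
 c'(t)=\frac{f(\mu)+\mu f'(\mu)}{f(\mu)^2}\geq-L\,.
\]
Again $s=\e c(x)/(1+x)=\stake(\e,\lambda,v)$, which is now Maxine's rescaled
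stake. Apply Lemma~\ref{l.key} with Mina's rescaled stake $b/\lambda$ in the role
of $a$. The lemma's $\omega$ is then the reciprocal of the new fortune,
and~\eqref{e.key} reads $1-W\leq1-h(\lambda,v)$, with equality only if $b=s$. \qed

\section{Proving the main results}\label{s.main}

\subsection{From one turn to the whole game}\label{s.mainproof}

\begin{proposition}\label{p.guarantee}
Let $\e<1/(20n)$ and $(\lambda,v)\in(0,\infty)\times O$. Let $C_-$ and $C_+$ be
strongly conforming strategies for Mina and Maxine, and let $S_-$ and $S_+$ be
any strategies. In $\game(\e,\lambda,v)$,
\begin{enumerate}
\item $M(S_-,C_+)\geq h(\lambda,v)$, strictly unless $S_-$ conforms against $C_+$;
\item $M(C_-,S_+)\leq h(\lambda,v)$, strictly unless $S_+$ conforms against $C_-$.
\end{enumerate}
\end{proposition}

{\bf Proof.} Let $\mc F_i$ be the $\sigma$-algebra generated by the first $i$
turns, and set
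\[
 Y_i=h(\lambda_{i\wedge F},X_{i\wedge F})\in[0,1]\,.
\]
Then $Y_0=h(\lambda,v)$, and $Y_i=\pay$ once $i\geq F$.

{\bf (1).} Maxine never goes bankrupt. If Mina does, then Maxine makes every
later move, and $Y$ stays at one. At all other turns,
Proposition~\ref{p.turn}(2) applies to whichever stake Mina draws. So $Y$ is a
bounded submartingale, and it converges almost surely. Its limit is at most
$\pay$, because $\pay=1$ when $F=\infty$. Thus
\[
 M(S_-,C_+)\,\geq\,\E Y_i\,\geq\, h(\lambda,v)\qquad\text{for every }i\,.
\]
If $S_-$ does not conform against $C_+$, let $i$ be the first turn at which Mina
has positive probability of not conforming. Both players conform before this
turn, so the fortune at its start is still $\lambda$. The strict case of
Proposition~\ref{p.turn}(2) gives $\E Y_i>\E Y_{i-1}\geq h(\lambda,v)$.

{\bf (2).} Now Mina never goes bankrupt, and $Y$ stays at zero if Maxine does. By
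Proposition~\ref{p.turn}(1), $Y$ is a bounded supermartingale. As in~(1), its mean
falls strictly at some turn unless $S_+$ conforms against $C_-$. It remains to
show that $Y_i\to\pay$ almost surely. Since $h(\infty,\cdot)=1$ on $O$, it is
enough to show that $\lambda_i\to\infty$ almost surely on $\{F=\infty\}$.

Fix a positive integer $K$. Mina stakes at most one-half, so the fortune at most
doubles in a turn. By~\eqref{e.stake} and the continuity of $f$ on $[0,\infty)$,
her stakes at fortunes in $[0,2^nK]$ are at least some $\sigma>0$. At such a
fortune she moves the counter with probability at least
$\kappa=\e\sigma/(\sigma+2^nK)$, whatever Maxine stakes. Each of her moves lowers
$\dout$ by one, and $\dout\leq n$. Hence
\[
 \PP(F<\infty\mid\mc F_i)\,\geq\,\kappa^n
 \qquad\text{on }\{F>i,\ \lambda_i\leq K\}\,.
\]
L\'evy's zero-one law \cite[Section~14.2]{Williams} says that the left side tends
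almost surely to $\mathbf 1_{F<\infty}$. So, almost surely on $\{F=\infty\}$, we
have $\lambda_i\leq K$ for only finitely many $i$. This holds for every $K$. \qed

{\bf Proof of Theorem~\ref{t.main}: (1,2).} By Proposition~\ref{p.guarantee},
$M(C_-,S_+)\leq h(\lambda,v)\leq M(S_-,C_+)$ for all $S_-$ and $S_+$. So the value
is $h(\lambda,v)$, and $(C_-,C_+)$ is a Nash equilibrium from every state with
$\lambda\in(0,\infty)$. It is also one when $\lambda=0$, since $C_-$ then makes
every move and secures $\pay=0$.

{\bf (3).} Let $(S_-,S_+)$ be a Nash equilibrium. Its mean payment is the value
$h(\lambda,v)$. Divide play into stages: the first stakes, the first nominations,
the second stakes, and so on. If the pair is not conforming, there is a first
stage at which some player, say Maxine, has positive probability of not
conforming. Let $C_-$ be a strongly conforming strategy that retains all the
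conforming nominations of $S_-$. Before the stage in question, play has the same
law under $(C_-,S_+)$ as under $(S_-,S_+)$, and the two decisions in a stage are
simultaneous. So $S_+$ does not conform against $C_-$, and
Proposition~\ref{p.guarantee}(2) gives
\[
 M(C_-,S_+)<h(\lambda,v)=M(S_-,S_+)\,,
\]
a contradiction. If the player is Mina, use $C_+$ and
Proposition~\ref{p.guarantee}(1) in the same way.

{\bf (4).} Start a universal equilibrium from any $(\lambda,v)\in(0,\infty)\times O$.
By~(3), the fortune remains $\lambda$. With probability $(1-\e)^{i-1}>0$, the
counter does not move before turn $i$, which then begins from $(\lambda,v)$.
By~(3) again, both strategies conform at this state and index. \qed

\subsection{Going for broke on a comb}

{\bf Proof of Proposition~\ref{p.sharp}.} Let $N=n/2$. Take a path
$r,w_1,\dots,w_N$ and attach a path of two edges to each $w_i$. Let $v$ be the
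middle vertex of the path attached to $w_N$. Then $|O|=n$, $\dout(v)=1$ and
$\dout(w_i)=2$. As $x=1/\lambda\to0$, the formulas \eqref{e.product}
and~\eqref{e.f} give
\[
 1-h(\lambda,v)=x+(N-1)x^2+O(x^3)\,,\qquad
 (1+\lambda)f=1+N\frac{P_2'}{P_2}=1+2Nx+O(x^2)\,.
\]
Under a conforming pair, for any $\e\in(0,1)$, the fortune is constant, $F$ is
almost surely finite, and $h(\lambda,X_{i\wedge F})$ is a martingale. So Mina
avoids paying with probability $1-h(\lambda,v)$. Suppose instead that, at the
first turn, she stakes everything and nominates the leaf next to $v$.
By~\eqref{e.stake}, she wins at once with probability
\[
 \frac{\e}{1+\lambda\,\stake(\e,\lambda,v)}
 \,=\,x+\big(2N-\e^{-1}\big)x^2+O(x^3)\,.
\]
If $\e>1/(N+1)=2/(n+2)$, this exceeds $1-h(\lambda,v)$ for all small $x$. \qed

\section{Directions and open problems}

\subsection{Larger strategy spaces}

The proofs of Theorem~\ref{t.main}(1--3) never use that a decision depends only
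on the current state and the turn index. These parts therefore also hold when the
players may consult the whole history of play, as was anticipated
in~\cite[Section~7.1]{FHP}.

\subsection{The threshold for a given tree}

For even $n$, the largest threshold for $\e$ that serves all trees with $|O|=n$
lies between $1/(20n)$ and $2/(n+2)$. We have not tried to find the best
constant. The comb is a bad case because many vertices on the way from $v$ to the
root have out-distance $\dout(v)+1$. It would be interesting to know which
families of trees have a threshold that is bounded away from zero.

\subsection{Unfinished games}

The rule that $\pay=1$ when $F=\infty$ is needed only for
Proposition~\ref{p.guarantee}(1). Whether $h$ remains the value under a smaller
payment is asked in~\cite[Section~7.2]{FHP}, and our argument does not decide it.

\end{document}
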